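# The quantum planar filament equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The planar filament hierarchy is shown to be quantum integrable, to all orders in ħ, on the plane, the sphere and the hyperbolic plane. The Poisson map of Langer and Perline is the classical limit of an isomorphism onto the isometry-invariant local functionals of a chiral boson, taken modulo area. Length, elastic energy and all higher integrals have commuting quantizations. These are classified, exist near every smooth Jordan curve, and have simple joint spectrum at a circle.

## Introduction

Our subject is the *planar filament equation*
$$\gamma_t=\tfrac12\kappa^2T+\kappa_sN \tag{PF}$$
for a curve with arclength $s$, curvature $\kappa$ and Frenet frame $T,N$. The curvature then obeys
$$\kappa_t=\kappa_{sss}+\tfrac32\kappa^2\kappa_s. \tag{mKdV}$$
(PF) is a local model for the boundary of a vortex patch [G-P] and for the edge of a quantum Hall droplet [W-D]. In the second setting the curve is a quantum field, and one would like to know whether integrability survives quantization.

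The classical structure was found by Langer and Perline [L-P]. Write $\delta F$ for the normal component of the gradient of a functional $F$. Then (PF) is the Hamiltonian flow of minus the length for the bracket
$$\{F,F'\}_P=\int(\delta F)_s\,\delta F'\,ds .$$
The (mKdV) integrals generate commuting flows. The *planar Hasimoto transformation* $\gamma\mapsto\kappa$ is a Poisson map to the third, nonlocal, bracket $\{\,,\}_2$ of (mKdV). This theory has since been developed in space forms and in higher dimensions ([M-S-W], [A-G-L], [C-K-P-P]), at the classical level.

Commuting quantum Hamiltonians are known for the *local* brackets of this family. Feigin and Frenkel [F-F] treat $\{\,,\}_0$, which corresponds to the second KdV bracket (see also [Zha]). Buryak and Rossi [B-R] treat the first KdV bracket. We know of no quantization of the hierarchy for $\{\,,\}_2$ or $\{\,,\}_P$.

Our starting point is that $\{\,,\}_P$ is the vortex patch bracket of [M-W]. On graphs in area-preserving coordinates it has constant coefficients, so it is quantized by a free chiral boson. However, normal ordering destroys both the commutativity of the integrals and their invariance under isometries, and it depends on the coordinates.

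We show that these defects can be repaired. We quantize the Poisson map (Theorem 1) and the whole hierarchy (Theorem 2); at $\hbar=0$ these are the results of [L-P] for local functionals. We then classify the quantum hierarchies (Theorem 3), pass to closed curves in arbitrary coordinates (Theorem 4), and show that the quantum integrals separate states (Theorem 5). As in [B-R], all series in $\hbar$ are formal.

Several tools are borrowed. The obstruction theory for commuting quantizations is that of [G-S], and the symbol calculus is that of Gelfand and Dickey, as used in [S-W]. The KdV analogue of the case $m=2$ of Proposition 2(c), including the use of parity, is Lemma 6.3 of Zhao [Zha]. We have no commuting pair to start from, so we also need $m=3$. Proposition 3 is a computation of the type made in [A-P].

## Structure of the quantum planar filament equation

We first fix the curves and functionals. Let $M$ be the complete, simply connected, oriented surface of constant curvature $G$, and $\mathfrak s$ its Lie algebra of Killing fields. A *chart* is an immersion into $M$ of a strip $\mathbb R\times J$ or an annulus $(\mathbb R/2\pi\mathbb Z)\times J$ which pulls the area form back to $dx\wedge dy$. Here $J$ is an open interval.

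Curves are graphs $y=u(x)$, and $u_r$ is the $r$-th derivative of $u$. The space $U$ of 1-jets $(x,u,u_1)$ maps to the unit tangent bundle of $M$ by a local diffeomorphism. For connected open $W\subset U$ put
$$A(W)=C^\infty(W)[u_2,u_3,\dots],\qquad \mathcal V(W)=A(W)/DA(W),$$
where $D$ is the total $x$-derivative; its kernel is $\mathbb R$. The elements $\int f\,dx$ of $\mathcal V$ are the *local functionals*. Examples are the length $\mathcal L=\int ds$ and the area $\mathcal A=\int u\,dx$. A normal variation $gN$ has $g\,ds=\delta u\,dx$. Hence $\delta F=\delta F/\delta u$, and $\{F,\cdot\}_P$ is differentiation along the flow $u_t=D\,\delta F$.

Let $\partial=d/ds$, $\kappa_r=\partial^r\kappa$ and $\mathcal P=\mathbb R[\kappa,\kappa_1,\dots]$. Then $A(W)=C^\infty(W)\otimes\mathcal P$. The *curvature functionals* are the elements of
$$\mathcal F=\mathcal P/(\partial\mathcal P+\mathbb R\kappa).$$
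We have discarded the Casimir $\int\kappa\,ds$, which on a strip equals $G\mathcal A$ by Gauss–Bonnet.

We recall the classical variation formulas ([L-P], [A-G-L], [K-O]). In them $\mathcal R=\partial^2+\kappa^2+\kappa_1\partial^{-1}\kappa$, and primitives in $\mathcal P$ have no constant term.

**Proposition 1.** *(a) An arclength-preserving variation with normal component $g$ changes $\kappa$ by $(\mathcal R+G)g$, up to a constant multiple of $\kappa_1$.*

*(b) If $f\in\mathcal P$ has Euler–Lagrange expression $E$ with respect to $\kappa$, then*
$$\delta\!\int\! f\,ds=(\partial^2+\kappa^2+G)E-\kappa\,\partial^{-1}(\kappa_1E)-f(0)\kappa .$$

Thus $-\mathcal L$ moves the curvature by $(\mathcal R+G)\kappa_1$. If $f(0)=0$, then $\int f\,ds$ moves it by $(\mathcal R+G)^2\partial E$. For $G=0$ this is the Poisson property of the Hasimoto transformation.

Let $X_j$ be the operator induced on $\mathcal F$ by the flow $\kappa_t=\mathcal R^j\kappa_1$ of the (mKdV) hierarchy. The $X_j$ commute, and $X_0=0$. For $j\ge2$ let $S_j$ be the (mKdV) integral with $\partial E=\mathcal R^{j-2}\kappa_1$, so that $S_2=\int\frac12\kappa^2ds$. Put
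$$H_0=0,\qquad H_1=-\mathcal L,\qquad H_j=S_j-2GH_{j-1}-G^2H_{j-2}.$$
Then on $\mathcal F$
$$\{H_j,\cdot\}_P=X_j,\qquad X_iH_j=0. \tag{1}$$
We write $\mathfrak a$ for the span of the $H_j$.

The quantum bracket on $\mathcal V[[\hbar]]$ is
$$\Big[\int f\,dx,\int g\,dx\Big]=\sum_{n\ge1}\frac{(-\hbar)^{n-1}}{n!}\sum_{a,b\in\mathbb Z_{\ge0}^n}(-1)^{|a|}\frac{\prod_i(a_i+b_i+1)!}{m!}\int D^m(\partial_af)\,\partial_bg\,dx, \tag{2}$$
where $m=|a|+|b|+2n-1$ and $\partial_a=\partial^n/\partial u_{a_1}\cdots\partial u_{a_n}$. This is Wick's formula for the commutator of normally ordered integrals of a boson with contraction $-\hbar/(x-x')^2$. It is normalized so that the term $n=1$ is $\{\,,\}_P$.

For polynomial densities, (2) is a Lie bracket, as is the zeroth product of any vertex algebra modulo derivatives [Kac]. At each order in $\hbar$ the underlying identities are identities between polydifferential operators, so they hold for our densities too. The space $Z$ spanned by $\mathcal A$ and $\int dx$ is central.

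The $H_j$ do not commute for (2). In Cartesian coordinates the quartic terms of $\mathcal L$ and $S_2$ are $-\frac18u_1^4$ and $-\frac54u_1^2u_2^2$. The quartic part of the $\hbar$-coefficient of $[\mathcal L,S_2]$ is therefore $-\frac3{224}\int u_2^2D^7(u_1^2)\,dx$, which is not zero.

To correct them we use the involution $\sigma\kappa_r=(-1)^r\kappa_r$. The words *even* and *odd* will refer to $\sigma$. The $H_j$ are even, and each $X_j$ reverses parity. An element of $\mathcal F$ has *order $\ge n$* if it has no terms of degree less than $n$ in the $\kappa_r$.

**Proposition 2.** *(a) The kernel of $X_1$ is $\mathfrak a$.*

*(b) Every odd element of $\mathcal F$ is a finite sum $\sum X_jb_j$ with $b_j$ even.*

*(c) If $a_1,\dots,a_m$ are odd and $\sum_{i=1}^m X_ia_i=0$, then $a_i=\sum_{j=1}^mX_jb_{ij}$ with $b_{ij}=-b_{ji}$ even. If the $a_i$ have order $\ge n$, the $b_{ij}$ can be taken of order $\ge n$. For $m=2$ and $n\ge5$ the same holds with all mention of parity removed.*

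*Proof.* Replace $\kappa_{r_1}\cdots\kappa_{r_n}$ by the symmetrization of $z_1^{r_1}\cdots z_n^{r_n}$, and let $p_l=\sum z_i^l$. Since $\partial$ becomes multiplication by $p_1$, the part of $\mathcal F$ of degree $n\ge2$ becomes
$$\mathcal F_n=\mathbb R[p_2,\dots,p_n],\qquad \sigma p_l=(-1)^lp_l .$$
Also $\mathcal F_0=\mathbb R$ and $\mathcal F_1=0$. The operator $X_j$ is multiplication by $p_{2j+1}$, plus terms which raise the degree by at least two.

The space $\mathfrak a$ projects isomorphically onto $\mathcal F_0\oplus\mathcal F_2$, and $p_3\neq0$ for $n\ge3$. Looking at terms of lowest degree gives (a).

Let $p_3,\dots,p_{2r+1}$ be the odd generators of $\mathcal F_n$. Every odd element of $\mathcal F_n$ lies in the ideal they generate. This is (b) with $p_{2j+1}$ in place of $X_j$.

Next suppose that $\sum p_{2i+1}a_i=0$ in $\mathcal F_n$. If $r\ge m$, this is a relation among independent variables. Exactness of their Koszul complex gives $a_i=\sum p_{2j+1}b_{ij}$ with $b$ skew. No parity is needed here, and this case includes $m=2$, $n\ge5$. If $r<m$, use oddness to write $a_i=\sum_{j\le r}p_{2j+1}b_{ij}$ for $i>r$, and set $b_{ji}=-b_{ij}$. Subtracting this solution leaves a relation among the first $r$ variables, which is the previous case. When the $a_i$ are odd, we keep only the even part of $b$.

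To return to the $X_j$, give $\kappa_r$ weight $r+1$. Then $X_j$ is homogeneous, so we may take the data in (b) and (c) homogeneous. Solve the problem for the terms of lowest degree and subtract the resulting $\sum X_jb_j$ or $\sum_j X_jb_{ij}$. The hypotheses persist, because the $X_j$ commute, and the lowest degree rises. Degree is bounded by weight, so the process stops. ∎

We next consider the isometries. They act on $A$ and $\mathcal V$ by prolongation.

**Proposition 3.** *(a) If $W\subset W'$ is a homotopy equivalence, restriction is an isomorphism on $H^*(\mathfrak s,\mathcal V)$.*

*(b) For a strip and $W=U$, we have $H^i(\mathfrak s,\mathcal V)=H^{i+2}(\mathfrak s,\mathbb R)$ for $i\ge1$, and $\mathcal V^{\mathfrak s}/\mathbb R\mathcal A=\mathcal F$.*

*Proof.* A basis of $\mathfrak s$ is a frame on $W$, and $\mathfrak s$ kills the $\kappa_r$. Hence $H^*(\mathfrak s,A)=H^*_{dR}(W)\otimes\mathcal P$. Now use the exact sequence of $\mathfrak s$-modules
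$$0\to\mathbb R\to A\xrightarrow{\ \partial\ }A\xrightarrow{\ \int\cdot\,ds\ }\mathcal V\to0. \tag{3}$$
Two applications of the five lemma give (a). For contractible $W$ the long exact sequences give the first part of (b), together with
$$0\to H^1(\mathfrak s,\mathbb R)\to\mathcal P/\partial\mathcal P\to\mathcal V^{\mathfrak s}\to H^2(\mathfrak s,\mathbb R)\to0 .$$

If $G\ne0$, the outer groups vanish and $\int\kappa\,ds=G\mathcal A$. If $G=0$, both outer groups have dimension one. The kernel of the middle map is then spanned by $\int\kappa\,ds$. Its cokernel is spanned by $\mathcal A$, because $\delta\mathcal A=1$ while the gradients in Proposition 1(b) vanish on lines. In both cases (b) follows. ∎

A Hamiltonian vector field $\xi=(-h_y,h_x)$ moves graphs by $u_t=Dh(x,u)$. It is therefore generated by $\mu(\xi)=\int\tilde h(x,u)\,dx$, where $\tilde h_y=h$. Choose $\mu$ linearly on $\mathfrak s$; it is unique modulo $Z$. The difference
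$$\omega(\xi,\eta)=\{\mu\xi,\mu\eta\}_P-\mu[\xi,\eta]$$
is the integral of a 1-form on the chart and generates no motion, so it lies in $Z$.

A *quantum moment map* is a linear map $\hat\mu:\mathfrak s\to\mathcal V[[\hbar]]$ which reduces to such a $\mu$ at $\hbar=0$, and whose *defect* $[\hat\mu\xi,\hat\mu\eta]-\hat\mu[\xi,\eta]$ lies in $Z[[\hbar]]$. Then $\operatorname{ad}\hat\mu$ is an action of $\mathfrak s$. Its invariants form a Lie algebra $\mathfrak g$.

We work first in the *standard charts*. These are the strips with metric
$$q(y)\,dx^2+dy^2/q(y),\qquad q>0,\quad q''=-2G .$$
For $G=0$, the choices $q=1$ and $q=2y$ give Cartesian and polar coordinates. In a standard chart $\partial_x\in\mathfrak s$, and $x\mapsto-x$ is an isometry. This reflection induces an automorphism $\rho$ of $\mathfrak s$ with eigenvalues $1,-1,-1$. It also extends $\sigma$ to densities, by $x\mapsto-x$ and $u_r\mapsto(-1)^ru_r$. Counting signs in (2) gives
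$$\sigma[F,F']=-[\sigma F,\sigma F']. \tag{4}$$

**Theorem 1.** *Every standard chart has a quantum moment map with $\hat\mu(\partial_x)=-\frac12\int u^2dx$ for which there is a parity-preserving isomorphism of $\mathbb R[[\hbar]]$-modules*
$$Q:\mathcal F[[\hbar]]\to\mathfrak g/\mathbb R[[\hbar]]\mathcal A,$$
*equal at $\hbar=0$ to pull-back by the Hasimoto transformation. Thus the classical bracket on $\mathcal F$ has a deformation, satisfying (4), for which $Q$ is an isomorphism of Lie algebras.*

*Proof.* Choose $\mu$ with $\mu(\partial_x)=-\frac12\int u^2dx$ and, by averaging, with $\sigma\mu(\xi)=-\mu(\rho\xi)$. Suppose $\hat\mu$ has this symmetry and has defect $\omega$ modulo $\hbar^l$. By the Jacobi identity the error at order $l$ is a 2-cocycle. Since $H^2(\mathfrak s,\mathcal V)=H^4(\mathfrak s,\mathbb R)=0$, a correction of order $l$ removes it. Averaging the correction preserves the symmetry. This constructs $\hat\mu$, with defect exactly $\omega$.

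The operator $[\mu(\partial_x),\cdot]$ is the partial derivative $\partial/\partial x$, which is surjective on $\mathcal V$. Successive conjugations by $\exp(\hbar^l\operatorname{ad}B)$, with $B$ odd, therefore give $\hat\mu(\partial_x)=\mu(\partial_x)$.

We now lift each classical invariant to $\mathfrak g$. Let $\sigma$ act on cochains by $(\sigma c)(\xi,\dots)=\sigma(c(\rho\xi,\dots))$. As $\sigma$ anticommutes with $\partial$ in (3), it acts on $H^1(\mathfrak s,\mathcal V)=H^3(\mathfrak s,\mathbb R)$ by $-\det\rho=-1$. Suppose $\hat F$ is even and
$$[\hat\mu\xi,\hat F]=\hbar^lc(\xi)+O(\hbar^{l+1}).$$
Then $c$ is a cocycle, and $\sigma c=c$ by (4). So $c$ is the coboundary of an even element, which corrects $\hat F$ at order $l$. Thus even invariants have even lifts.

By Proposition 2(b) and (1), an odd invariant equals $\sum\{H_j,b_j\}_P$ with $b_j$ even. No multiple of $\mathcal A$ occurs, since $\mathcal A$ is even. Replacing $H_j$ and $b_j$ by even lifts, and the bracket by (2), gives an odd lift.

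Define $Q$ by lifting a basis of $\mathcal F$ consisting of even and odd elements. The leading coefficient of any element of $\mathfrak g$ is a classical invariant, so $Q$ is bijective by Proposition 3(b). ∎

Fix $\hat\mu$ and $Q$, and give $\mathcal F[[\hbar]]$ the deformed bracket. A *quantum hierarchy* is a commuting sequence $\hat H_j=H_j+O(\hbar)$, $j\ge1$. Its *span* consists of all series in $\hbar$ whose coefficients are finite combinations of the $\hat H_j$.

**Theorem 2.** *There is an even quantum hierarchy, and its even representatives in $\mathfrak g$ commute exactly. The span of any quantum hierarchy is the full centralizer of $\hat H_1$ in $\mathcal F[[\hbar]]$.*

*Proof.* We begin with three Hamiltonians. Suppose $\hat H_1,\hat H_2,\hat H_3$ are even and $[\hat H_i,\hat H_j]=\hbar^lc_{ij}+O(\hbar^{l+1})$ with $l\geq1$. The $c_{ij}$ are odd by (4). The Jacobi identity and (1) give
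$$X_1c_{23}+X_2c_{31}+X_3c_{12}=0 .$$
Apply Proposition 2(c) with $m=3$, and put $(b_1,b_2,b_3)=(b_{23},b_{31},b_{12})$. Then $c_{ij}=X_ib_j-X_jb_i$, so the even elements $\hat H_i-\hbar^lb_i$ commute modulo $\hbar^{l+1}$. Induction gives three commuting elements.

Now let $j\ge4$. Suppose $\hat H_j$ is even and $[\hat H_i,\hat H_j]=\hbar^le_i+O(\hbar^{l+1})$ for $i=1,2$. The $e_i$ are odd and $X_1e_2=X_2e_1$. The case $m=2$ gives $e_i=X_ib$ with $b$ even, and we replace $\hat H_j$ by $\hat H_j-\hbar^lb$. In the limit every $\hat H_j$ commutes with $\hat H_1$.

Each $[\hat H_i,\hat H_j]$ is then odd and commutes with $\hat H_1$. If it were nonzero, its leading coefficient would be a nonzero odd element of $\ker X_1=\mathfrak a$, which is impossible. In $\mathfrak g$ the commutators are multiples of $\mathcal A$ and are odd, hence zero.

Finally, an element commuting with $\hat H_1$ has leading coefficient in $\mathfrak a$. Subtracting elements of the span, order by order, proves the last statement. ∎

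There is much freedom in this construction, and it can be described exactly. Call two quantum hierarchies *equivalent* if some $\exp(\hbar\operatorname{ad}B)$, with $B\in\mathcal F[[\hbar]]$, carries one span to the other. Put
$$V=\mathbb R[p_2]\oplus\mathbb R[p_2,p_4]\subset\mathcal F_3\oplus\mathcal F_4 .$$

**Theorem 3.** *The equivalence classes of quantum hierarchies are in bijection with $\hbar V[[\hbar]]$.*

*Proof.* Call $(e_1,e_2,e_3)$ *closed* if $X_ie_j=X_je_i$. Triples in $\mathfrak a$ and triples $(X_jb)$ are closed.

Let $v\in V$ have degree 3 or 4. In these degrees $p_3$ divides $p_5$ and $p_7$, so we can put $v_j=(p_{2j+1}/p_3)v$. The elements $X_iv_j-X_jv_i$ are odd and of order $\ge5$. By Proposition 2(c), even corrections of order $\ge5$ make $(v_j)$ closed. Doing this for a basis of $V$, homogeneous in weight, gives a space $\tilde V\cong V$ of first entries.

We claim that
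$$\{e_1: X_2e_1\in X_1\mathcal F\}=\mathfrak a\oplus X_1\mathcal F\oplus\tilde V. \tag{5}$$
We have $\mathcal F_3\oplus\mathcal F_4=V\oplus p_3(\mathcal F_3\oplus\mathcal F_4)$, so inspection of degrees at most 4 shows that the sum is direct. If $X_2e_1=X_1e_2$, subtracting the closed triples just listed makes $e_1$ of order $\ge5$ and $e_2$ of order $\ge3$. The equation then forces $e_2$ to have order $\ge5$. The last part of Proposition 2(c) gives $e_1\in X_1\mathcal F$, proving (5).

Choose a $\sigma$-invariant complement $C$ to (5). Call a hierarchy *normal* if $\hat H_1-H_1$ has coefficients in $\tilde V\oplus C$. Any hierarchy can be made normal order by order. Conjugation removes the $X_1\mathcal F$ component, and subtracting an element of the span removes the $\mathfrak a$ component.

Equivalent normal hierarchies have the same $\hat H_1$. Indeed, let $\hat H_1'=e^{\hbar\operatorname{ad}B}(\hat H_1+\hbar Y)$ with $Y$ in the span. Exponentials of elements of the span act trivially on it. Composing with them, we may assume that $B=0$ or that the leading coefficient of $B$ is not in $\mathfrak a$. Unless $B=Y=0$, the leading coefficient of $\hat H_1'-\hat H_1$ is then a nonzero element of $\mathfrak a\oplus X_1\mathcal F$, contrary to normality.

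The $\tilde V$ component of a normal $\hat H_1$ can be prescribed freely, because an even closed triple may be added at each order in the proof of Theorem 2.

It remains to show that this component determines $\hat H_1$, and hence the span. Suppose two normal $\hat H_1$ first differ at order $l$. A first difference of the $\hat H_2$ at a lower order lies in $\ker X_1$, and can be removed within the span. Once these are removed, the differences at order $l$ satisfy $X_2e_1=X_1e_2$. By (5) and normality, $e_1$ is a nonzero element of $\tilde V$. ∎

As an application we compute the first correction to length in Cartesian coordinates. Here one may take $\hat\mu=\mu$. Its image is spanned by $\int xu\,dx$, $\int u^2dx$ and $\int(\frac12x^2u+\frac16u^3)\,dx$, whose brackets have no quantum terms.

Put $u_1=\tan\theta$. By (2), the rotation acts on functionals $\int f(\theta,\kappa,\kappa_1,\dots)\,ds$ as $\partial_\theta-\hbar\Delta$, where $\Delta$ acts on $dx$-densities by
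$$\Delta=\frac12\sum_{a,b\ge0}\frac{(a+1)!\,(b+1)!}{(a+b+3)!}\,u_{a+b+3}\frac{\partial^2}{\partial u_a\partial u_b}.$$
Integration by parts gives
$$\Delta\mathcal L=\frac1{60}\int\frac{u_5\,dx}{(1+u_1^2)^{3/2}}=-\frac1{60}\int(1+u_1^2)\big(3u_1\kappa_1^2+(3u_1-17u_1^3)\kappa^4\big)\,ds .$$

We may choose $Q=1+\hbar\int_0^\theta\Delta+O(\hbar^2)$, whose first-order term raises weight by 4. The first correction $b_1$ in Theorem 2 can then be taken of weight 4. It is a combination of $S_3\in\mathfrak a$ and $\int\kappa^4ds\in\tilde V$, so it can be changed at will. Hence *for every real $\alpha$ there is a quantum hierarchy with*
$$-\hat H_1=\int\Big(1+\hbar\Big(\alpha\kappa^4-\frac{\tan^2\theta}{40}(\kappa_s^2+\kappa^4)+\frac{17\tan^4\theta}{240}\kappa^4\Big)\Big)ds+O(\hbar^2).$$

We turn to closed curves, whose charts in general have no reflection symmetry. Say that (PF) is *quantizable over $W$* if $\mathcal V(W)[[\hbar]]$ has a quantum moment map and commuting invariants $\hat H_j=H_j+O(\hbar)$, $j\ge1$.

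**Theorem 4.** *Let $\gamma$ be a smooth closed immersed curve in $M$, with nonzero rotation index if $G\le0$. In every annular chart in which $\gamma$ is a graph, (PF) is quantizable over all of $U$.*

*Proof.* (i) *Circles.* Take the standard chart with $q=2ky-Gy^2$, where $k$ is a nonzero integer. It descends to an annulus. The curves $y=\text{const}$ are circles traversed $|k|$ times, with orientation depending on the sign of $k$.

The complexification of $\mathfrak s$ has a basis of eigenvectors $\xi_n$ of $\operatorname{ad}\partial_x$, with eigenvalues $\mathrm i n$ for $n=0,\pm k$. Since $\hat\mu(\partial_x)$ acts as $\partial/\partial x$, the quantum corrections to $\mu(\xi_n)$ are killed by $\partial/\partial x-\mathrm in$. The $\hat H_j$ are killed by $\partial/\partial x$.

A functional killed by $\partial/\partial x-\mathrm in$ has a density $e^{\mathrm inx}f_0$ with $f_0$ independent of $x$. Indeed, if $(\partial/\partial x-\mathrm in)f=Dg$, solve $(\partial/\partial x-\mathrm in)g'=g$ and replace $f$ by $f-Dg'$. So $\hat\mu$ and the $\hat H_j$ descend to the annulus. For the $\hat H_j$ we take even densities independent of $x$, reducing to the usual ones at $\hbar=0$.

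Identities on the strip hold on the annulus up to multiples of $\int dx$. Such a term is allowed in the defect. It cannot occur in $[\hat H_i,\hat H_j]$, which is odd. Nor can it occur in $[\hat\mu\xi_{\pm k},\hat H_j]$, on which $\partial/\partial x$ acts by $\pm\mathrm ik$. Finally $[\hat\mu(\partial_x),\hat H_j]=0$ by the choice of densities.

(ii) *Extension.* Let $W\subset W'$ be a homotopy equivalence, with (PF) quantizable over $W$. We construct $\hat\mu'$ over $W'$, with the same defect as $\hat\mu$, restricting to a conjugate of $\hat\mu$.

Suppose this is done modulo $\hbar^l$. The error of $\hat\mu'$ at order $l$ is a 2-cocycle which restricts to a coboundary. By Proposition 3(a) it can be removed. The difference between $\hat\mu'|_W$ and $\hat\mu$ at order $l$ is then a 1-cocycle. By the same proposition it is a restricted cocycle plus a coboundary. We remove the first by changing $\hat\mu'$, and the second by conjugating $\hat\mu$ and the $\hat H_j$.

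Restriction is now a map between the cochain complexes of the two quantum actions. It is a quasi-isomorphism modulo $\hbar$, and so, order by order, a quasi-isomorphism. In degree zero it is an isomorphism of the Lie algebras of invariants. The $\hat H_j$ therefore extend to commuting invariants over $W'$. Their classical limits are the $H_j$, again by Proposition 3(a).

(iii) *Change of chart.* We show that quantizability near the 1-jet lift of a closed curve does not depend on the chart. The argument is modelled on Egorov's theorem.

The substitution $u\mapsto u+\phi(x)$ preserves (2), so we may assume that the curve is $y=0$ in both charts. The transition map $\psi$ preserves area and this oriented circle. It is joined to the identity by a smooth path $\psi_t$ of such maps. To see this, first compose with maps $(\varphi(x),y/\varphi'(x))$ until $\psi$ fixes the circle pointwise. Then use the path $(\psi^1(x,ty),\psi^2(x,ty)/t)$.

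The field generating $\psi_t$ is tangent to the circle, so it has a single-valued Hamiltonian. Let $K_t$ be the local functional generating it. Let $W_0$ be a thin tubular neighbourhood of the lifted circle, and $W_t$ its image under the prolongation of $\psi_t$. For $F_t\in\mathcal V(W_t)[[\hbar]]$, the equation $\dot F_t+[K_t,F_t]=0$ is equivalent to
$$\frac d{dt}\,\psi_t^*F_t=-\psi_t^*\big([K_t,F_t]-\{K_t,F_t\}_P\big).$$

The right side carries a factor $\hbar$. So the equation is solved uniquely, order by order, by integration in $t$. By the Jacobi identity the bracket of two solutions is a solution. Thus $F_0\mapsto F_1$ is a Lie algebra isomorphism. It fixes $Z$ and is the classical change of chart at $\hbar=0$. It therefore transports quantizations.

(iv) *Conclusion.* Every closed immersed curve is a graph in an annular chart given by a tubular neighbourhood, and so are all nearby curves. By (ii) and (iii), the conclusion of the theorem is then invariant under regular homotopy. By the Whitney–Graustein theorem and its spherical version [Sm], $\gamma$ is regularly homotopic to one of the circles in (i). ∎

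Lastly we realize the Hamiltonians of (i) as operators. Let $[a_m,a_n]=m\delta_{m+n,0}$ act on the Fock space $\mathbb C[a_{-1},a_{-2},\dots]$. Its *level $d$* is spanned by the monomials $a_{-\lambda_1}a_{-\lambda_2}\cdots$ with $\lambda$ a partition of $d$. The level is the angular momentum. Fix a circle $y=y_0$, put $\hbar=\epsilon^2$, and set
$$u(x)=y_0+\epsilon\sum_{n\ne0}a_ne^{\mathrm inx}.$$

With $\zeta=x-x'$, the contraction of this field is
$$-\frac{\hbar}{4\sin^2(\zeta/2)}=-\frac\hbar{\zeta^2}+\hbar\chi(\zeta),$$
where $\chi$ is analytic near $0$. For $f$ independent of $x$, expanded in its Taylor series at $u=y_0$, define
$$\operatorname{Op}\Big(\int f\,dx\Big)=\int_0^{2\pi}{:}\,e^{\hbar\Gamma}f\,{:}\,dx,\qquad \Gamma=\frac12\sum_{a,b\ge0}(-1)^b\chi^{(a+b)}(0)\frac{\partial^2}{\partial u_a\partial u_b}.$$
This is the usual passage to the cylinder [Zhu]. In Wick's formula for a product, the contractions with $\chi$ combine with the two factors $e^{\hbar\Gamma}$ into a single one. The other contractions are those in (2). Taking the residue at $\zeta=0$ gives
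$$[\operatorname{Op}F,\operatorname{Op}F']=2\pi\mathrm i\hbar\operatorname{Op}[F,F'].$$

**Theorem 5.** *The operators $\operatorname{Op}\hat H_j$ commute and preserve each level. On each level they are simultaneously diagonalizable over $\mathbb C[[\epsilon]]$, with simple joint spectrum.*

*Proof.* They commute by the last formula. They preserve the level because the densities do not involve $x$.

By Proposition 1(b), $\delta H_j$ is $\kappa_{2j-2}$ plus terms with lower derivatives. So the Hessian of $H_j$ at the circle acts on $e^{\mathrm inx}$ by an even polynomial $\beta_j(n)$ of degree exactly $2j$. Up to a scalar,
$$\operatorname{Op}\hat H_j=2\pi\epsilon^2\sum_{n>0}\beta_j(n)\,a_{-n}a_n+O(\epsilon^3).$$

The sum acts on the monomial indexed by $\lambda$ as $\sum_i\lambda_i\beta_j(\lambda_i)$. Together with $d$, these numbers determine all odd power sums of $\lambda$, and hence $\lambda$. So some finite combination of the operators, after subtracting a scalar and dividing by $\epsilon^2$, has distinct eigenvalues on level $d$ at $\epsilon=0$. By Hensel's lemma it is diagonalizable over $\mathbb C[[\epsilon]]$ with distinct eigenvalues. All the $\operatorname{Op}\hat H_j$ are diagonal in the same basis. ∎

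The Poisson map, the commuting hierarchy and the isometry invariance of (PF) thus all persist to every order in $\hbar$. We have not addressed the summability of these series, nor closed curves of rotation index zero. Classically, (PF) is obtained by restricting the localized induction hierarchy to planar curves. It would be interesting to quantize that hierarchy for the Marsden–Weinstein bracket, and to learn whether doing so singles out one of the classes in Theorem 3.
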